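\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title{Classification of integrable differential-difference equations\\ of arbitrary order in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify scalar dispersive equations $u_t=F(u,w)$ in $2+1$ dimensions that inherit the hydrodynamic reductions of a non-degenerate dispersionless limit. The right-hand side is an arbitrary analytic function of finitely many derivatives and shifts, and the constant-coefficient non-locality $w$ is not fixed in advance. Up to linear changes and formal Miura transformations, every such equation is a known PDE or one of sixteen differential-difference equations. Four of the sixteen are missing from the earlier lists. In particular, the class contains no essentially differential-delay integrable equation.
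\end{abstract}

\section{Introduction}

We study equations
\begin{equation}\label{1}
u_t=F(u,w),\qquad Aw=Bu,
\end{equation}
built from the operators $T_x^\alpha T_y^\beta(\ep\p_x)^i(\ep\p_y)^j$, where $T_x=e^{\ep\p_x}$, $T_y=e^{\ep\p_y}$ and $\alpha,\beta$ are arbitrary numbers. Here $\ep A$ and $\ep B$ are finite linear combinations of these operators with constant coefficients, such that $A=\p_x(1+O(\ep))$ and $B=\p_y(1+O(\ep))$. The expression $\ep F$ is any analytic function of finitely many of these operators applied to $u$ and $w$ that vanishes for constant $u,w$. We work locally and over $\C$.

The dispersionless limit of (\ref{1}) is $u_t=\varphi u_x+\psi u_y+\eta w_y$, $w_x=u_y$. Put
\[
\lambda(\mu)=\varphi+\psi\mu+\eta\mu^2,\qquad v(\mu)=\lambda_u+\mu\lambda_w .
\]
As in \cite{FNR}, the limit is \emph{non-degenerate} if $\eta\ne0$ and $v\not\equiv0$. The equation is \emph{integrable} if the limit is integrable by hydrodynamic reductions \cite{FK} and these deform into reductions of (\ref{1}) \cite{FM,FMN}. We call (\ref{1}) \emph{dispersive} if its linear dispersion law at a generic constant state differs from that of its limit.

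Earlier classifications fix the non-locality and an ansatz for $F$. For $w_x=u_y$, the polynomial equations of orders three and five were found in \cite{FMN,NF}, and Novikov and Ferapontov conjectured that there are no others. Ferapontov, Novikov and Roustemoglou \cite{FNR} treated three differential-difference non-localities, with $F$ either of third order or containing a few nearest-neighbour terms $f\triangle^\pm g$, where $\triangle^\pm=\pm(T^{\pm1}-1)/\ep$. They asked whether an integrable equation can involve derivatives and shifts in the same variable. Later work deals with other particular classes: Hirota-type equations \cite{FNR2}, two-component systems \cite{GFNP} and Toda-type lattices \cite{FHKN,GH}. Our result covers the whole class (\ref{1}).

\begin{theorem}\label{main}
Every dispersive integrable equation (\ref{1}) with non-degenerate limit is equivalent, near a generic constant state, to one of the PDEs of \cite{FMN,NF} or to one of the following equations, where $\alpha,\beta$ are constants.

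\smallskip\noindent
With the intermediate long wave non-locality $\triangle_x^+w=\frac{T_x+1}{2}u_y$:
\begin{align}
u_t&=uu_y+w_y,\tag{I1}\\
u_t&=(w+\alpha e^u)u_y+w_y,\tag{I2}\\
u_t&=u^2u_y+(uw)_y+\tfrac{\ep^2}{12}u_{yyy},\tag{I3}\\
u_t&=u^2u_y+(uw)_y+\tfrac{\ep^2}{12}\big(u_{yy}-\tfrac34u_y^2/u\big)_y,\tag{I4}\\
u_t&=wu_y+w_y+e^u(\triangle_x^++\triangle_x^-)e^u,\tag{I5}\\
u_t&=wu_y+w_y+\tfrac12(\triangle_x^++\triangle_x^-)e^{2u},\tag{I6}\\
u_t&=wu_y+w_y+\tfrac{1-S^{-1}}{2}\big[(a_1-a)Z\big]+\tfrac{S-S^{-1}}{\ep}\big[a(a-a_1-a_{-1})\big],\tag{I7}
\end{align}
where $S=T_x^{1/2}$, $f_j=S^jf$, $a=\mathrm ie^u$ and $Z=(u+u_1)_y-2(w_1-w)/\ep$.

\smallskip\noindent
With the Toda non-locality $w_x=\triangle_y^+u$:
\begin{align}
u_t&=u\triangle_y^-w,\tag{T1}\\
u_t&=(\alpha u+\beta)\triangle_y^-e^w,\tag{T2}\\
u_t&=\tfrac12\triangle_y^-\big[e^w(u+T_yu)\big],\tag{T3}\\
u_t&=\triangle_y^-\big[e^w\sqrt{u\,T_yu}\,\big].\tag{T4}
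\end{align}
With the fully discrete non-locality $\triangle_x^+w=\triangle_y^+u$:
\begin{align}
u_t&=u(\triangle_x^++\triangle_y^-)w,\tag{D1}\\
u_t&=(\alpha e^u+\beta)(\triangle_x^++\triangle_y^-)e^w,\tag{D2}\\
u_t&=\triangle_y^-\big[e^w(T_ye^u-e^{-u})\big],\tag{D3}\\
u_t&=\triangle_y^-\big[e^{w-u}g\,T_yg\big],\qquad g=\sqrt{e^{2u}-1},\tag{D4}\\
\ep u_t&=b_1(r_1+r_2-1)+b(r_{-1}-r_1)-b_{-1}(r_{-1}+r_{-2}-1),\tag{D5}
\end{align}
where now $S=T_y^{1/2}$, $f_j=S^jf$, $r=e^u/(1+e^u)$, $\bar r=1-r$ and $b=e^{w_{-1}}/(r_{-1}\bar r_1)$.

\smallskip\noindent
All sixteen equations have Lax pairs, and no two of them are equivalent.
\end{theorem}

Equivalence is defined as follows. The substitution $u=Ah$, $w=Bh$ turns (\ref{1}) into
\begin{equation}\label{pot}
h_{xt}=\Phi,\qquad \Phi=\p_xA^{-1}F .
\end{equation}
We allow the invertible linear changes
\begin{equation}\label{lin}
(x,y,t,h)\mapsto(c_1x+c_2y+c_3t,\ c_4y+c_5t,\ c_6t,\ c_7h+c_8x+c_9y)
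\end{equation}
and the formal Miura transformations $h\mapsto C(\ep\p_x,\ep\p_y)h+\sum_{m\ge1}\ep^mg_m$. Here $C$ is a power series with $C(0)=1$, and $g_m$ is a polynomial of differential degree $m-1$ in the $x$- and $y$-derivatives of $h_x$. Its coefficients are formal Taylor series in $h_x$ at the chosen state. These transformations are invertible and preserve the form (\ref{pot}).

Equations (I7), (T3), (D3) and (D5) do not occur in \cite{FNR}. The other twelve do, and the two remaining equations of that paper become (D1) and (D2) after $T_y\to T_xT_y$ and changes of sign. Equations (T3) and (D3) come from the known discrete Moutard and B-Toda linear problems \cite{NS,KZ}, and we do not claim them as new systems. We have not found the scalar equations (I7) and (D5) in the literature.

No equation in Theorem \ref{main} mixes derivatives and shifts in one variable. For dispersive non-degenerate equations (\ref{1}), and up to equivalence, the question of \cite{FNR} therefore has a negative answer and the conjecture of \cite{NF} holds.

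In Sect.~2 we show that an integrable equation is determined by $\lambda$, $v$, a quartic $P$, and a choice between two types at each simple root of $P$. In Sect.~3 we give the Lax pairs and check that the list exhausts these data.

\section{Classification scheme}

We replace hydrodynamic reductions by the vanishing of wave amplitudes at resonance. This criterion, and dispersion laws of the form (\ref{transl}) below, are due to Zakharov and Schulman \cite{ZS}; see \cite{ZOCO} for an earlier use in classification. Throughout, the dispersionless limit is non-degenerate.

\subsection{Reductions, amplitudes and Lax pairs}

Set $\ep=1$, fix a constant state $h=ux+wy$, and let $\xi=(k,l)$ be the symbol of $(\p_x,\p_y)$. Let $D(\xi)$ be the symbol of the linearisation of $\Phi$, let $V_N(\xi_1,\dots,\xi_N)$ be the symbol of its $N$-th differential, and put $V=V_2$. For an equation (\ref{1}) these are convergent power series. The series $V_N$ has order at least $N+1$ and vanishes if some $\xi_j=0$. The dispersion law $\omega=D/k$ and the symbol $V$ satisfy
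\begin{equation}\label{soft}
\omega=k\lambda(l/k)+\dots,\qquad V(\xi_1,\xi_2)=k_2D_u(\xi_1)+l_2D_w(\xi_1)+O(|\xi_2|^2).
\end{equation}
Hence the cubic part of $V$ equals $v(\mu)k_1k_2(k_1+k_2)$ when $l_j=\mu k_j$.

Let $e_j$ be the wave $\exp(k_jx+l_jy+\omega_jt)$, $\omega_j=\omega(\xi_j)$, with a nilpotent amplitude, so that $e_j^2=0$. For a set $I$ put $e_I=\prod_{j\in I}e_j$, let $\xi_I,k_I,l_I,\omega_I$ be the sums over $I$, and define
\[
E_I=\omega_I-\omega(\xi_I),\qquad \Pi_I=k_IE_I\prod_{j\in I}k_j .
\]
There is a unique solution $h=ux+wy+\sum H_Ie_I$ with $H_{\{j\}}=1$. It is given by the recursion
\begin{equation}\label{rec}
k_IE_IH_I=Q_I:=\sum V_n(\xi_{I_1},\dots,\xi_{I_n})H_{I_1}\cdots H_{I_n},
\end{equation}
where the sum is over the partitions of $I$ into $n\ge2$ parts.

Each $\Pi_I$ is a power series. For $l_j=\mu^jk_j$ its lowest form is $\eta\,q_\mu\prod k_j$, where
\[
q_\mu=\sum_{i<j}(\mu^i-\mu^j)^2k_ik_j .
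\]
For $I=\{1,2\}$ this form is $\eta(k_1l_2-k_2l_1)^2$. For $|I|\ge3$ it is irreducible: $q_\mu$ has rank three in $k$ and coprime coefficients, and the form, as a polynomial in $k,l$, is divisible by no $k_j$. So $\Pi_I$ is prime for $|I|\ge3$.

We call the equation \emph{elastic} if $Q_I$ vanishes on $\Pi_I=0$ whenever $|I|\ge3$. Equivalently, $H_I$ has no pole along $\Pi_I=0$. Equivalently again, $\Pi_I$ divides the power series $\hat Q_I=Q_I\prod\Pi_J$, where the product is over $J\subsetneq I$ with $|J|\ge2$. This makes sense for formal equations too. It is Miura invariant, since a Miura transformation replaces $H_I$ by a polynomial in the $H_J$, $J\subseteq I$, with power series coefficients.

\begin{lemma}\label{red}
An integrable equation is elastic.
\end{lemma}

\begin{proof}
For generic $\mu^1,\dots,\mu^N$, integrability gives commuting flows
\[
R^i_y=\mu^i(R)R^i_x+\dots,\qquad R^i_t=\lambda(\mu^i(R))R^i_x+\dots
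\]
and expressions for $h_x,h_y$ that solve (\ref{pot}). The corrections are formal series of differential polynomials in $R$. The point $R=0$ corresponds to our generic state, with $\mu^i(0)=\mu^i$ and $\p u/\p R^i\ne0$. The linear parts of the flows commute and the $\mu^i$ are distinct. We may thus assume that they are diagonal, with symbols $l_i(k)=\mu^ik+\dots$ and $\omega_i(k)=\lambda(\mu^i)k+\dots$.

Put $l_i=l_i(k_i)$ and seek $R=\sum R_Ie_I$, with $R_{\{i\}}$ along the $i$-th axis and normalised so that $H_{\{i\}}=1$. The $y$-equation determines $R_I$ in the fraction field of $\C[[k]]=\C[[k_1,\dots,k_N]]$. The $t$-equation then holds as well, because its defect solves the linearised $y$-equation and has no first-order terms. So both
\[
\big(l_I-l_j(k_I)\big)R_I^j\qquad\text{and}\qquad\big(\omega_I-\omega_j(k_I)\big)R^j_I
\]
are polynomials over $\C[[k]]$ in lower coefficients.

If $|I\setminus\{j\}|\ge2$, the two multipliers have independent linear parts, since three points of a conic are not collinear. They are therefore coprime. If $I=\{i,j\}$, the first multiplier is $k_i$ times a unit. By induction, the denominator of $R_I$ is a monomial in the $k_i$. The same holds for $k_IH_I$, the coefficient of $e_I$ in $h_x$. For $|I|\ge3$, it follows from (\ref{rec}) that, after the substitution $l_i=l_i(k_i)$, the prime $k_IE_I=\eta q_\mu+\dots$ divides $\hat Q_I$.

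Consequently $q_\mu$ divides the lowest form of $\hat Q_I$ evaluated at $l_i=\mu^ik_i$. As the $\mu^i$ are generic, the lowest form of $\Pi_I$ divides that of $\hat Q_I$. Subtracting the corresponding multiple of $\Pi_I$ and repeating, we obtain $\Pi_I\mid\hat Q_I$. By continuity this holds at all states with $\eta\ne0$.
\end{proof}

By a Lax pair we mean linear equations $\cL\Psi=0$, $\Psi_t=\cM\Psi$, where $\cL,\cM$ are differential-difference operators in $x,y$ with coefficients local in $u,w$, such that $\cL_t+\cL\cM=\cN\cL$ on solutions for some operator $\cN$. Let $L(\zeta)$ and $M(\zeta)$, $\zeta\in\C^2$, be their symbols at a constant state.

\begin{lemma}\label{lax}
Suppose that $L$ does not depend on $w$, and that $L=0$ has a simple component $\Gamma$, not a line, on which $L_u\not\equiv0$. Then the equation is elastic.
\end{lemma}

\begin{proof}
For $\zeta\in\Gamma$ and generic $\xi_j$, the equation $\cL\Psi=0$ has a unique solution
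\[
\Psi=e^{\zeta\cdot(x,y)+M(\zeta)t}\Big(1+\sum\Psi_Ie_I\Big).
\]
The function $\Psi_t-\cM\Psi$ lies in the kernel of $\cL$ and has no term free of the $e_j$, so it vanishes. The coefficients of $e_I$ in the two linear equations read
\[
L(\zeta+\xi_I)\Psi_I+\ell H_I=r_1,\qquad \big(\omega_I+M(\zeta)-M(\zeta+\xi_I)\big)\Psi_I+mH_I=r_2 .
\]
Here $\ell=k_IL_u(\zeta)+O(|\xi_I|^2)$ and $m$ are holomorphic, and $r_1,r_2$ involve only proper subsets of $I$.

Eliminate $\Psi_I$, and then choose $\zeta$ so that $\zeta+\xi_I\in\Gamma$. This is possible, with $\ell\ne0$, when $\xi_I$ is small and nearly tangent to $\Gamma$ at a generic point. The case $|I|=1$ gives $\omega(\xi)=M(\zeta+\xi)-M(\zeta)$ for such chords $\xi$. The general case then gives $H_I=r_1/\ell$.

Let $|I|\ge3$. The tangent cone of $\Pi_I=0$ is irreducible and invariant under $l_j\to l_j+ck_j$. It therefore has a smooth point at which $\xi_I$ has the required direction, no $\xi_J$ with $J\subsetneq I$ is parallel to $\xi_I$, and the lowest forms of the $\Pi_J$ are nonzero. At small points of $\Pi_I=0$ near this ray all $L(\zeta+\xi_J)$ and $\Pi_J$ are nonzero. So $H_I=r_1/\ell$ is regular there.
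\end{proof}

\subsection{The four-wave condition}

For $I=\{1,2,3\}$, elasticity says that
\begin{equation}\label{four}
V_3+\sum_{\rm cyclic}\frac{V(\xi_1,\xi_2)\,V(\xi_{12},\xi_3)}{k_{12}E_{12}}=0\qquad\text{when }E_{123}=0 .
\end{equation}
For the rest of Sect.~2 the equations are elastic, and dispersive at the chosen state.

\begin{lemma}\label{cubic}
One has $\omega=k\lambda(\mu)+\frac{\eta}{12}k^3P(\mu)+O(k^4)$, where $\mu=l/k$ and $P\not\equiv0$ is a polynomial of degree at most four.
\end{lemma}

\begin{proof}
Write $\omega=k\lambda(\mu)+k^nc(\mu)+\dots$, where $n\ge2$ and $c\not\equiv0$ has degree at most $n+1$. Choose $\mu_0$ with $v(\mu_0)c(\mu_0)\ne0$. Put $k_j=\delta^2\kappa_j$ and $l_j/k_j=\mu_0+\delta^{n-1}\nu_j$, and let $\delta\to0$. Up to a common factor and a rescaling of $\nu$, the quantities $\delta^{-2n}E_J$ tend to the mismatches $E^0_J$ of the law $\kappa\nu^2+\kappa^n$. The terms of the sum in (\ref{four}) have order $\delta^{10-2n}$, whereas $V_3=O(\delta^8)$. Therefore $\sum_{\rm cyclic}\kappa_{12}/E^0_{12}=0$ at smooth points of $E^0_{123}=0$.

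Take $\kappa=(1,1,p-1)$ with $p$ generic and $\nu_1=\nu_2=0$, and find $\nu_3^2$ from $E_{123}^0=0$. Then
\[
E^0_{12}=2-2^n,\qquad pE^0_{13}=pE^0_{23}=\tfrac12\big[(p+1)^{n+1}+(p-1)^{n+1}\big]-p^{n+1}-1 .
\]
The condition becomes $pE_{13}^0=(2^n-2)p^2$. The left side has degree $n-1$ in $p$, so $n=3$.
\end{proof}

Let $\mu(s)$ be a non-constant solution of $\dot\mu^2=P(\mu)$. For nearby points $s_i$ put $\mu_i=\mu(s_i)$ and
\[
[s_1,s_2]=\Big(s_1-s_2,\ \int_{s_2}^{s_1}\mu\,ds\Big),\quad
\theta_{12}=\frac{\mu_1-\mu_2}{s_1-s_2},\quad
U_{123}=\frac{V([s_1,s_2],[s_2,s_3])}{(s_1-s_2)(s_2-s_3)(s_1-s_3)} .
\]

\begin{lemma}\label{coc}
The dispersion law is determined by $\lambda$ and $P$:
\begin{equation}\label{transl}
\omega([s_1,s_2])=\int_{s_2}^{s_1}\lambda(\mu)\,ds .
\end{equation}
The function $U$ is holomorphic, equals $v(\mu)$ on the diagonal, and satisfies
\begin{equation}\label{cocycle}
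U_{123}\,U_{134}\,\theta_{24}=U_{234}\,U_{124}\,\theta_{13}.
\end{equation}
\end{lemma}

\begin{proof}
By analytic continuation we may work near $s=0$, with $\mu_0=\mu(0)$ generic. Formula (\ref{transl}) defines a function $\omega^*$ of $(k,l/k)$, analytic near $(0,\mu_0)$. Taylor expansion shows that $\omega^*=\omega+O(k^4)$. Consider the waves
\[
\xi_1=[s_1,s_2],\qquad \xi_2=[s_2+\sigma,s_3],\qquad \xi_3=[s_3+\tau,s_4].
\]
At the point $[s_i,s_j]$, differentiation of (\ref{transl}) gives $\lambda(\mu)-\omega^*_k-\mu\omega^*_l=\eta(\mu-\mu_i)(\mu-\mu_j)$ identically in $\mu$. Modulo terms quadratic in $\sigma,\tau$, the mismatches of $\omega^*$ are therefore
\begin{equation}\label{mis}
\begin{gathered}
E^*_{12}=\eta\sigma(\mu_2-\mu_1)(\mu_2-\mu_3),\qquad E^*_{23}=\eta\tau(\mu_3-\mu_2)(\mu_3-\mu_4),\\
E^*_{123}=\eta\sigma(\mu_2-\mu_1)(\mu_2-\mu_4)+\eta\tau(\mu_3-\mu_1)(\mu_3-\mu_4).
\end{gathered}
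\end{equation}
To the same accuracy,
\begin{equation}\label{rel}
(\mu_2-\mu_3)E^*_{123}=(\mu_2-\mu_4)E^*_{12}+(\mu_1-\mu_3)E^*_{23}.
\end{equation}

Suppose that $\omega-\omega^*=c(l/k)k^n+\dots$ with $n\ge4$ and $c(\mu_0)\ne0$. Take $(s_1,\dots,s_4)=\delta(3,2,1,0)$. The functions $\delta^{-3}E_J$ are analytic in $\delta,\sigma/\delta,\tau/\delta$. By (\ref{mis}), the hypersurfaces $E_{12}=0$ and $E_{123}=0$ meet transversally at a point with $\sigma,\tau=O(\delta^{n-2})$. At that point all the factors $V$ in (\ref{four}) are nonzero, and so is $E_{13}\sim\frac32\eta P(\mu_0)\delta^3$. The pole $1/E_{12}$ must cancel, so $E_{23}=0$ there. Relation (\ref{rel}) now gives $3-3^n=4(2-2^n)$ at leading order. This fails for all $n\ge4$. Hence $\omega=\omega^*$.

Now multiply (\ref{four}) by $E_{12}$ and let $\sigma,\tau\to0$ along $E_{123}=0$, with generic $s_i$. By (\ref{rel}), $E_{12}/E_{23}\to-(\mu_1-\mu_3)/(\mu_2-\mu_4)$, and we obtain (\ref{cocycle}). The only possible pole of $U_{123}$ is $s_1=s_3$. On this hyperplane the right side of (\ref{cocycle}) is generically finite and $U_{134}\theta_{24}\not\equiv0$, so there is no pole.
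\end{proof}

\begin{lemma}\label{Pv}
With primes denoting derivatives in $\mu$,
\begin{gather}
vP'=2(v'-\lambda_w)P,\label{P1}\\
4(\p_u+\mu\p_w)(\eta P)=vP''-(v'+2\lambda_w)P'+6\lambda_w'P.\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
Put $f=v(\mu)/\dot\mu$. Setting $s_3=s_4$ or $s_1=s_2$ in (\ref{cocycle}) shows that $U_{122}/\theta_{12}$ is independent of $s_1$ and $U_{112}/\theta_{12}$ is independent of $s_2$. They thus equal $f(s_2)$ and $f(s_1)$. By (\ref{soft}), at the point $[s_1,s_2]$ we have
\[
\omega_u+\mu_i\omega_w=(\mu_1-\mu_2)f(s_i),\qquad i=1,2.
\]
Put $s_{1,2}=s\pm k/2$ and $\mu=\mu(s)$, so that $l/k=\mu+\ddot\mu k^2/24+\dots$. At order $k$, the identity $\omega_w=f(s_1)-f(s_2)$ gives $\lambda_w=\dot f$, which is (\ref{P1}). At order $k^3$, the identity $\omega_u+\mu\omega_w=(\mu_1-\mu)f(s_2)-(\mu_2-\mu)f(s_1)$ gives
\[
2(\p_u+\mu\p_w)(\eta P)+(v'-\lambda_w)\ddot\mu=\dddot\mu f-3\ddot\mu\dot f+3\dot\mu\ddot f .
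\]
Since $\ddot\mu=P'/2$, this is (\ref{P2}).
\end{proof}

\subsection{A complete set of invariants}

We first find the zeros of $U$ near each point $\mu=a$ of the Riemann sphere. The sign $\sim$ will mean equality up to a non-vanishing holomorphic factor.

\medskip\noindent\emph{Case 1: $a$ is finite and is not a multiple root of $P$.} Take the solution with $\mu(0)=a$. Then $\theta_{12}\sim1$ if $P(a)\ne0$. If $a$ is a simple root, $\mu(s)$ is even and $\theta_{12}\sim s_1+s_2$.

By (\ref{cocycle}), each irreducible factor of the germ $U_{123}$ at the origin divides $U_{234}$, $U_{124}$ or $\theta_{13}$. Up to a unit it is therefore independent of $s_1$, independent of $s_3$, or equal to $\theta_{13}$. So $U_{123}\sim X_{12}X'_{23}\theta_{13}^m$ for holomorphic germs $X,X'$ in two variables. Then (\ref{cocycle}) becomes
\[
X_{13}\,X'_{23}\,\theta_{13}^{m-1}\sim X_{23}\,X'_{24}\,\theta_{24}^{m-1}.
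\]
The right side is free of $s_1$ and the left side of $s_4$. Hence $X_{13}\theta_{13}^{m-1}$ is a power of $s_3$, and $X'_{24}\theta_{24}^{m-1}$ is a power of $s_2$, up to units. If $P(a)\ne0$, this gives $U\sim s_2^e$. At a simple root, holomorphy of $X$ forces $m=1$ or $m=0$:
\begin{equation}\label{type}
\text{type B:}\ \ U\sim s_2^{e+1}(s_1+s_3),\qquad\quad \text{type C:}\ \ U\sim s_2^{e}(s_1+s_2)(s_2+s_3).
\end{equation}
In all cases $e$ is determined by $v$, since $U=v(\mu)$ on the diagonal.

\medskip\noindent\emph{Case 2: $a$ is a multiple root.} Let $z$ be a local parameter on a branch of the curve $\dot\mu^2=P(\mu)$ over $a$. The vector field $d/ds$ is holomorphic in $z$ and vanishes at $z=0$. Take the solution with initial point $z$. Then $U$ is holomorphic in $(z,s_1,s_2,s_3)$, and $\theta$ is a power of $z$ times a unit.

Write $U=z^e(U^0+O(z))$ with $U^0\not\equiv0$. The germ $U^0$ satisfies (\ref{cocycle}) with a unit in place of $\theta$. By the argument of Case 1, it is a power of $s_2$ times a unit. A common translation of the $s_i$ amounts to moving $z$ along the flow, so it multiplies $U^0$ by a constant. The power is therefore zero, and $U\sim z^e$.

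\medskip\noindent\emph{Case 3: $a=\infty$.} Use the time $\tau$ with $d\tau=\mu\,ds$. The function $\nu=1/\mu$ obeys $\nu_\tau^2=\nu^6P(1/\nu)$, and this polynomial has a multiple root at $0$. Choose $z$ as in Case 2. Define $\hat U$ like $U$, with differences of the $\tau_i$ in the denominator. It is holomorphic in $z$ and the $\tau_i$, and satisfies (\ref{cocycle}) with
\[
\hat\theta_{12}=(s_1-s_2)(\mu_1-\mu_2)/(\tau_1-\tau_2)^2.
\]
This is again a power of $z$ times a unit. As in Case 2, $\hat U\sim z^e$.

\begin{theorem}\label{inv}
Two dispersive elastic equations are Miura equivalent at a constant state if and only if, at this state, they have the same $\lambda$, $v$, $P$ and the same type at each finite simple root of $P$.
\end{theorem}

\begin{proof}
A linear Miura transformation multiplies $V$ by $C(\xi_{12})/(C(\xi_1)C(\xi_2))$. Adding to $h$ a term of degree $N\ge2$ with symbol $k_1\cdots k_NG$, where $G$ is a symmetric power series, adds $G\,\Pi_{1\dots N}$ to $V_N$ and leaves the lower symbols unchanged. The listed data are therefore invariant.

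Conversely, let two equations have the same data. By (\ref{transl}) they have the same $D$. Put $Y=U/\tilde U$, $k_1=s_1-s_2$ and $k_2=s_2-s_3$. Then $Y=1$ at $k_1=k_2=0$, and $Y$ is holomorphic in each of the three cases above. Let $\chi(k_1,k_2)$, of degree $m$, be the lowest term of $Y-1$. From (\ref{cocycle}),
\[
\chi(k_1,k_2)+\chi(k_{12},k_3)=\chi(k_2,k_3)+\chi(k_1,k_{23}).
\]
Setting $k_2=k_3=0$ gives $\chi(k_1,0)=0$. Differentiating in $k_3$ at $k_3=0$ then gives
\begin{equation}\label{chi}
\chi=c\,(k_{12}^m-k_1^m-k_2^m),
\end{equation}
where $c$ depends on the base point $s_2$. Let $W_d$ be the lowest form of $W=V-\tilde V$, and let $\varpi=k_1l_2-k_2l_1$.

Suppose first that $\varpi\nmid W_d$. Then $W_d=v(\mu)k_1k_2k_{12}\chi$ for $l_j=\mu k_j$, so $c$ is rational in $\mu$. By Cases 1 and 2 it has no finite pole. In Case 3, $Y$ is holomorphic in $z,l_1,l_2$, so $c/\mu^m$ is bounded at infinity. Thus $c$ is a polynomial of degree at most $m$. The transformation with $C=1-k^mc(l/k)$ makes $W_d$ divisible by $\varpi$.

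Suppose now that $W_d=\varpi G$. The form $G$ is skew in $\xi_1,\xi_2$. On the pair $[s_1,s_2],[s_2,s_3]$, the expansion of $W$ starts in degree $d+1$ with
\[
\big(-\tfrac12\dot\mu\,k_1k_2k_{12}\,G+W_{d+1}\big)\big|_{l_j=\mu k_j}.
\]
By (\ref{chi}) this is symmetric in $k_1,k_2$, and so is $W_{d+1}$. Hence $G$ vanishes for $l_j=\mu k_j$, that is, $\varpi^2\mid W_d$. Since $\Pi_{12}=\eta\varpi^2+\dots$, a quadratic Miura transformation removes $W_d$. Induction on $d$ gives $V=\tilde V$.

Finally, let the symbols agree below some degree $N\ge3$, and let $I=\{1,\dots,N\}$. By (\ref{rec}), $V_N-\tilde V_N=Q_I-\tilde Q_I$. By elasticity this power series is divisible by the prime $\Pi_I$, so a Miura transformation of degree $N$ removes it. The composition of all these transformations converges formally.
\end{proof}

\noindent{\bf Remark.} Types can be read off at order $\ep^2$. Take two elastic equations with the same non-locality whose right-hand sides differ by $O(\ep^2)$, the $\ep^2$-term being at least quadratic in derivatives. On setting $\p_y=\mu\p_x$ and $w_x=\mu u_x$, its quadratic part becomes $\ep^2\rho(\mu)u_xu_{xx}$. Then $Y=1+(\rho/v)k_1k_2+\dots$. At a simple root $a$ we have $\mu-a=P'(a)s^2/4+\dots$ and
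\[
\frac{(s_1+s_2)(s_2+s_3)}{2s_2(s_1+s_3)}=1-\frac{k_1k_2}{4s_2^2}+\dots .
\]
By (\ref{type}), therefore,
\begin{equation}\label{res}
\operatorname*{res}_{\mu=a}\frac{\rho}{v}=0,\qquad -\frac{P'(a)}{16}\qquad\text{or}\qquad\frac{P'(a)}{16},
\end{equation}
according as the types of the first and second equation are equal, are C and B, or are B and C.

\section{Differential-difference equations}

In the Lax pairs below $\ep=1$, and products are compositions of operators. The pairs of the twelve earlier equations are those of \cite{FNR}, with a simpler $t$-part for (D2). Every $\cL$ satisfies the hypothesis of Lemma \ref{lax}, so all sixteen equations are elastic. The polynomial $P$ comes from the linearisation, as in Lemma \ref{cubic}.

\subsection{The intermediate long wave non-locality}

Put $q=w-u_y/2$.
\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
Eqn & Lax pair & $v$ & $P$\\\hline
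(I1) & $\cL=T_x-\p_y+u$,\quad $\cM=\frac12\p_y^2+q$ & $\mu$ & $\mu^2$\\\hline
(I2) & $\cL=T_x-e^{-u}\p_y+\alpha$,\quad $\cM=\frac12\p_y^2+q\p_y$ & $\mu(\mu+\alpha e^u)$ & $\mu^2$\\\hline
(I3) & $\cL=\p_y(T_x-1)+2u(T_x+1)$,\quad $\cM=\frac1{12}\p_y^3+q\p_y$ & $2\mu(\mu+u)$ & $\mu^2(\mu+u)/u$\\\hline
(I4) & $\cL=(\p_y-\frac{u_y}{2u})(T_x-1)+2u(T_x+1)$ & $2\mu(\mu+u)$ & $\mu^2(\mu+u)/u$\\
 & $\cM=\frac1{12}\p_y^3+q\p_y+\frac12q_y$ & &\\\hline
(I5) & $\cL=\p_y-e^u(T_x+T_x^{-1})$ & $\mu^2+4e^{2u}$ & $\mu^2+4e^{2u}$\\
 & $\cM=[w+\frac12e^u(T_x-T_x^{-1})]\,e^u(T_x+T_x^{-1})$ & &\\\hline
(I6) & $\cL=\p_y-T_xe^u-e^uT_x^{-1}$ & $\mu^2+4e^{2u}$ & $\mu^2+4e^{2u}$\\
 & $\cM=\frac12(T_xe^u)^2-\frac12(e^uT_x^{-1})^2+T_xwe^u+we^uT_x^{-1}$ & &\\\hline
(I7) & $\cL=\p_y-K\Sigma$,\quad $\cM=\frac12\hat K\Sigma$ & $\mu^2+4e^{2u}$ & $\mu^2+4e^{2u}$\\\hline
\end{tabular}
\end{center}
In the last row, with the notation of (I7),
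\begin{gather*}
\Sigma=S-S^{-1},\qquad K=aS+S^{-1}a,\\
\hat K=aa_2S^3+S^{-3}aa_2+a\gamma S+S^{-1}a\gamma,\qquad \gamma=2w-a+a_1+a_{-1}.
\end{gather*}
With $\cN=\cM$, compatibility follows from the vanishing of the symmetric operator $2K_t-\hat K_y+K\Sigma\hat K-\hat K\Sigma K$. Its coefficient of $S^5$ is zero. The coefficient of $S^3$ gives the non-locality $2(w_2-w)=(u+u_2)_y$. The coefficient of $S$ gives
\[
2u_t=\gamma_y+\gamma u_y-a_1(\gamma_1-\gamma+a_2)-a_{-1}(\gamma-\gamma_{-1}-a_{-2}),
\]
which is (I7).

The difference (I4)$-$(I3) has $\rho=-\mu^3/(8u)$, and (I6)$-$(I5) has $\rho=e^{2u}$. By (\ref{res}), equations (I3) and (I5) have type B at every simple root, while (I4) and (I6) have type C. The difference (I7)$-$(I5) is
\[
\ep^2\big[\tfrac18(a_xu_y)_x-\tfrac12a_xa_{xx}\big]+\dots,\qquad\text{so}\quad\rho=\tfrac a4(\mu-2a).
\]
Thus (I7) is of mixed type: B at the root $2\mathrm ie^u$ and C at the root $-2\mathrm ie^u$.

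\subsection{The Toda non-locality}

Here and in Sect.~3.3, $w_-$ denotes the function $T_y^{-1}w$.
\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
Eqn & Lax pair & $v$ & $P$\\\hline
(T1) & $\cL=T_y\p_x-u$,\quad $\cM=w_--T_y$ & $\mu^2$ & $\mu^4$\\\hline
(T2) & $\cL=\p_x+u-(\alpha u+\beta)T_y^{-1}$ & $e^w\mu^2[(\alpha u+\beta)\mu+\alpha]$ & $\mu^4$\\
 & $\cM=e^w(\alpha-T_y)$ & &\\\hline
(T3) & $\cL=(T_y-1)\p_x+u(T_y+1)$ & $e^w\mu^2(u\mu+2)$ & $\mu^3(\mu+2/u)$\\
 & $\cM=\frac12e^{w_-}(T_y-T_y^{-1})$ & &\\\hline
(T4) & $\cL=(T_y-1)u^{-1/2}\p_x+(T_y+1)u^{1/2}$ & $e^w\mu^2(u\mu+2)$ & $\mu^3(\mu+2/u)$\\
 & $\cM=\frac12(e^wT_y-T_y^{-1}e^w)$ & &\\\hline
\end{tabular}
\end{center}
For (T3) one has $\cN=\frac12(T_y-1)e^{w_-}(1+T_y^{-1})$. The difference (T4)$-$(T3) is $-\frac{\ep^2}8(e^wu_y^2/u)_y+\dots$, so $\rho=-e^w\mu^3/(4u)$. By (\ref{res}), (T3) has type B and (T4) has type C.

\subsection{The fully discrete non-locality}

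Put $\Lambda=(\mu+\tanh\frac u2)(\mu+\coth\frac u2)$.
\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
Eqn & Lax pair & $v$ & $P$\\\hline
(D1) & $\cL=T_xT_y-T_y+u$,\quad $\cM=T_y+w_-$ & $\mu(\mu+1)$ & $\mu^2(\mu+1)^2$\\\hline
(D2) & $\cL=e^uT_x+(\alpha e^u+\beta)T_y^{-1}-1$ & $e^w\mu(\mu+1)[(\alpha e^u+\beta)\mu+\alpha e^u]$ & $\mu^2(\mu+1)^2$\\
 & $\cM=e^w(T_y-\beta)$ & &\\\hline
(D3) & $\cL=(T_y-e^{-u})T_x+e^{-u}T_y-1$ & $2e^w\mu\Lambda\sinh u$ & $\mu^2\Lambda$\\
 & $\cM=e^{w_-}(T_y-T_y^{-1})$ & &\\\hline
(D4) & $\cL=T_yg^{-1}(e^uT_x-1)-g^{-1}(T_x-e^u)$ & $2e^w\mu\Lambda\sinh u$ & $\mu^2\Lambda$\\
 & $\cM=e^wT_y-T_y^{-1}e^w$ & &\\\hline
(D5) & $\cL=(rS-S^{-1}\bar r)T_x+\bar rS-S^{-1}r$ & $2e^w\mu\Lambda\sinh u$ & $\mu^2\Lambda$\\
 & $\cM=(e^{w_{-1}}S+S^{-1}e^{w_{-1}})(S-S^{-1})$ & &\\\hline
\end{tabular}
\end{center}
For (D3) one has $\cN=e^{T_xw}T_y+(\triangle_y^-e^{w-u})-e^{w_-}T_y^{-1}$, where the middle term is a function.

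For (D5), the non-locality says that $T_x$ takes $e^{w_{-1}}=br_{-1}\bar r_1$ to $b\bar r_{-1}r_1$. Put
\[
\cN=b_1r\bar rS^2+b(r_{-1}\bar r\bar r_1+\bar r_{-1}rr_1)-b_{-1}(r_{-2}r_{-1}\bar r+\bar r_{-2}\bar r_{-1}r)-b_{-2}r_{-1}\bar r_{-1}S^{-2}.
\]
In $\cL_t+\cL\cM-\cN\cL$ the terms containing $S^{\pm3}$ then cancel. The coefficients of $S^{\pm1}$ and $S^{\pm1}T_x$ each reduce to (D5) or its shift.

The differences of the right-hand sides are
\begin{align*}
\text{(D4)}-\text{(D3)}&=-\tfrac{\ep^2}{4}\big(e^wu_y^2/\sinh u\big)_y+\dots,& \rho&=-e^w\mu^3/(2\sinh u),\\
\text{(D5)}-\text{(D3)}&=\tfrac{1-S^{-1}}{\ep}\big[(b_1-b)(r_1-r)\big],& \rho&=\tfrac14e^w\mu^3\big(\mu+\tanh\tfrac u2\big).
\end{align*}
By (\ref{res}), (D3) has type B at both simple roots and (D4) has type C at both. Equation (D5) has type B at $-\tanh\frac u2$ and type C at $-\coth\frac u2$.

\subsection{Completeness of the list}

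We also need the invariants of the PDEs in \cite[Theorems 1, 2]{NF}. We quote their Lax pairs from \cite[Sect.~3]{NF}. In each pair the symbol $L$ is independent of $w$ and defines a conic or a cubic that moves with $u$, so Lemma \ref{lax} applies. The dispersionless limits and (\ref{P1}) give the following, up to factors independent of $\mu$.
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
Equation & $v$ & $P$\\\hline
Gardner, including KP and modified KP & $\beta\mu-\beta^2u+\delta$ & $1$\\
Deformed Harry Dym, including $\delta=0$ & $\mu^2+3\delta/u^4$ & $1$\\
Veselov--Novikov and its modification & $\mu^2$ & $\mu^3$\\
$E_1$ & $\mu-\beta u$ & $(\mu-\beta u)^3$\\
$E_2$ & $(\mu-\beta u)(\mu-2\beta u)$ & $(\mu-\beta u)^3$\\
BKP, CKP & $\mu+u$ & $\mu+u$\\
$E_3$, $E_4$, including $\gamma=0$ & $(\mu-\gamma/u^3)(\mu+2\gamma/u^3)$ & $\mu-\gamma/u^3$\\\hline
\end{tabular}
\end{center}
The difference CKP$-$BKP has $\rho=15/2$, and $E_4-E_3$ has $\rho=15(\mu+2\gamma/u^3)/(2u^3)$. In both cases $\rho/v$ has a simple pole at the root of $P$. Each of the last two rows thus contains both types.

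\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{red} the equation is elastic. Choose a state near which the degree of $P$ and the multiplicities of its roots are constant. Relation (\ref{P1}) has two consequences.

(a) Every root of $P$ is a root of $v$.

(b) If $\deg P<4$, then $\deg v\le2$, since the leading coefficients give $\eta_w(4-\deg P)=0$.

\noindent The finiteness of (\ref{1}) gives a third restriction.

(c) If $\deg P=4$ and $P$ has a root $a$ of multiplicity $n\ge3$, then $v'(a)=0$.

\smallskip
To prove (c), note that by (\ref{transl}) the symbol $D$ is obtained from that of (T1) or (T3) by a change (\ref{lin}). It is therefore an exponential polynomial whose nonzero exponents are $\pm c(l-ak)$, with $c\ne0$. On the other hand, $A(\xi)D(\xi)$ is $k$ times the symbol of the linearisation of $F$. Its exponents lie in a finite set independent of the state. Order the exponents lexicographically in $\C^2=\mathbb R^4$ and compare the largest ones. We find that $a$ takes only finitely many values, so it is constant. The left side of (\ref{P2}) is then divisible by $(\mu-a)^n$. By (\ref{P1}), $\lambda_w(a)=(1-n/2)v'(a)$. The coefficient of $(\mu-a)^{n-1}$ on the right of (\ref{P2}) is thus a nonzero multiple of $n(n-2)v'(a)$. This proves (c).

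The changes (\ref{lin}) allow any affine change of $\mu$. They also allow us to make $\lambda$ any prescribed quadratic, and to multiply $v$ and $P$ by arbitrary nonzero constants. By (a)--(c), only the following cases remain. Here $c$ is a constant, possibly zero except in the last row.
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
$P$ & $v$ & Realised by\\\hline
$1$ & degree at most $2$ & Gardner, deformed Harry Dym\\
$\mu$ & $\mu$;\ \ $\mu(\mu-c)$ & BKP, CKP;\ \ $E_3$, $E_4$\\
$\mu^3$ & $\mu$;\ \ $\mu^2$;\ \ $\mu(\mu-1)$ & $E_1$;\ \ Veselov--Novikov;\ \ $E_2$\\\hline
$\mu^2$ & $\mu$;\ \ $\mu(\mu-c)$ & (I1);\ \ (I2)\\
$\mu^2(\mu-1)$ & $\mu(\mu-1)$ & (I3), (I4)\\
$\mu^2-1$ & $\mu^2-1$ & (I5), (I6), (I7)\\\hline
$\mu^4$ & $\mu^2$;\ \ $\mu^2(\mu-c)$ & (T1);\ \ (T2)\\
$\mu^3(\mu-1)$ & $\mu^2(\mu-1)$ & (T3), (T4)\\\hline
$\mu^2(\mu+1)^2$ & $\mu(\mu+1)$;\ \ $\mu(\mu+1)(\mu-c)$ & (D1);\ \ (D2)\\
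$\mu^2(\mu-1)(\mu-c)$,\ $c\ne0,1$ & $\mu(\mu-1)(\mu-c)$ & (D3), (D4), (D5)\\\hline
\end{tabular}
\end{center}
The preceding tables show that the last column realises each pair $(P,v)$, for a suitable state and suitable parameters, with every assignment of types. For $P=\mu^2-1$, the two mixed assignments are exchanged by $\mu\to-\mu$. In the last row, the ordered ratio $\tanh^2\frac u2$ of the simple roots takes every value other than $0$ and $1$, so (D5) realises both mixed assignments. Theorem \ref{inv} now gives the required equivalence.

Finally, any two of the sixteen equations differ in the root multiplicities of $P$, in the degree of $v$, or in their types. They are therefore inequivalent.
\end{proof}

\section{Concluding remarks}

\noindent{\bf 1.} The list is exact for the elastic property, and it contains every dispersive integrable equation of the class. We have not proved that the listed equations inherit reductions to all orders in $\ep$. As in \cite{FNR}, their integrability rests on Lax pairs. Lemma \ref{red} uses reductions with any number of components, and we do not know whether one-component reductions would suffice.

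\medskip\noindent{\bf 2.} Formal Miura equivalence is coarser than equivalence under point transformations. For instance, Theorem \ref{inv} identifies the Veselov--Novikov equation with its modified version, by a transformation that begins $h\mapsto h-\frac38\ep^2u_y/u+\dots$. Their analogues (I3) and (I4) remain distinct. We do not settle the conjecture of \cite{NF} for point transformations.

\medskip\noindent{\bf 3.} Equations with a degenerate limit or without linear dispersion, and multi-component systems, are not covered. Our argument does not exclude differential-delay examples among them.

\begin{thebibliography}{99}\small
\bibitem{FHKN} E.V. Ferapontov, I.T. Habibullin, M.N. Kuznetsova and V.S. Novikov, On a class of 2D integrable lattice equations, J. Math. Phys. {\bf 61} (2020) 073505.
\bibitem{FK} E.V. Ferapontov and K.R. Khusnutdinova, On the integrability of (2+1)-dimensional quasilinear systems, Comm. Math. Phys. {\bf 248} (2004) 187--206.
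\bibitem{FM} E.V. Ferapontov and A. Moro, Dispersive deformations of hydrodynamic reductions of (2+1)D dispersionless integrable systems, J. Phys. A {\bf 42} (2009) 035211.
\bibitem{FMN} E.V. Ferapontov, A. Moro and V.S. Novikov, Integrable equations in 2+1 dimensions: deformations of dispersionless limits, J. Phys. A {\bf 42} (2009); arXiv:0903.3586.
\bibitem{FNR} E.V. Ferapontov, V.S. Novikov and I. Roustemoglou, Towards the classification of integrable differential-difference equations in 2+1 dimensions, J. Phys. A {\bf 46} (2013); arXiv:1303.3430.
\bibitem{FNR2} E.V. Ferapontov, V.S. Novikov and I. Roustemoglou, On the classification of discrete Hirota-type equations in 3D, Int. Math. Res. Not. (2015) 4933--4974.
\bibitem{GH} R.N. Garifullin and I.T. Habibullin, On the symmetry classification of integrable chains in 3D. Darboux-integrable reductions and their higher symmetries, arXiv:2512.23984.
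\bibitem{GFNP} B. Gormley, E.V. Ferapontov, V.S. Novikov and M.V. Pavlov, Integrable systems of the intermediate long wave type in 2+1 dimensions, arXiv:2106.09602.
\bibitem{KZ} I. Krichever and A. Zabrodin, Toda lattice with constraint of type B, arXiv:2210.12534.
\bibitem{NS} J.J.C. Nimmo and W.K. Schief, Superposition principles associated with the Moutard transformation: an integrable discretization of a (2+1)-dimensional sine-Gordon system, Proc. R. Soc. A {\bf 453} (1997) 255--279.
\bibitem{NF} V.S. Novikov and E.V. Ferapontov, On the classification of scalar evolutionary integrable equations in 2+1 dimensions, J. Math. Phys. {\bf 52} (2011); arXiv:1011.2145.
\bibitem{ZOCO} V.E. Zakharov, A.V. Odesskii, M. Onorato and M. Cisternino, Integrable equations and classical S-matrix, arXiv:1204.2793.
\bibitem{ZS} V.E. Zakharov and E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D {\bf 29} (1988) 283--320; see also Physica D {\bf 1} (1980) 192--202.
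\end{thebibliography}
\end{document}
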